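\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Mb}{\overline{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Kappa Ring of Unpointed Curves of Compact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relations among $\kappa$ classes on the moduli space $M_g^c$ of curves of compact type. Pandharipande proved that, when there is at least one marking, all such relations come from genus $0$. Without markings there are extra ones, and he asked what they are.

We show that $\lambda_{g-1}$ is an explicit polynomial in the $\kappa$ classes on $M_g^c$. Every extra relation is a multiple of this polynomial, and its product with any relation on $M_g$ is a relation on $M_g^c$. This gives a presentation of the $\kappa$ ring for all $g\le 23$, and a geometric explanation of the Rank Theorem of Janda and Pixton in every genus. For $g\geq 24$ the remaining ambiguity is confined to the gap between the Faber--Zagier and Gorenstein ideals of $M_g$.

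The proof uses a generating function for Hurwitz-Hodge classes of double covers, whose top degree part is constant for dimension reasons.
\end{abstract}

\section*{Introduction}

\subsection{Informal Overview}
Fix $g\geq 2$, and let
$$\kappa^*(M_g^c)\subset A^*(M_g^c)$$
be the subring generated by the $\kappa$ classes. We work over $\mathbb{C}$, and Chow rings have rational coefficients. By \cite{Pan12}, sending $\kappa_a$ to $\kappa_a$ defines a surjective ring homomorphism
$$\iota_g:\kappa^*(\Mb_{0,2g})\longrightarrow \kappa^*(M_g^c).$$
The source is completely understood, and its degree $d$ part has dimension $p(d,2g-2-d)$. Our aim is to describe the kernel.

\medskip\noindent\textbf{Notation:}
\begin{enumerate}
\item $p(e,k)$ is the number of partitions of $e$ with at most $k$ parts.
\item $\Lambda=\QQ[\kappa_1,\kappa_2,\ldots]$ is the graded polynomial ring. We use the same symbol for an element of $\Lambda$ and for the class it defines on a moduli space.
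\end{enumerate}

One way to make a relation on $M_g^c$ is to start from a relation $f$ on the space $M_g$ of smooth curves. On $M_g^c$ the class $f$ is supported on the boundary, where $\lambda_{g-1}$ vanishes. Hence $\lambda_{g-1}f=0$. As written, this is not a relation among $\kappa$ classes, and there is no visible reason for all extra relations to have such a shape. The two theorems address these two points.

\begin{description}
\item[Paraphrase of Theorem \ref{one}:] \textit{On $M_g^c$, the class $\lambda_{g-1}$ is a $\kappa$ polynomial built from the double factorials.}
\item[Paraphrase of Theorem \ref{two}:] \textit{A $\kappa$ class vanishes on the boundary of $M_g^c$ exactly when it is a multiple of this polynomial. In particular, the polynomial divides every element of $\ker\iota_g$.}
\item[Paraphrase of Corollary:] \textit{In each degree where Faber's pairing detects the relations of $M_g$, these relations account for the whole kernel.}
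\end{description}

\subsection{History, Connections and Applications}
Pandharipande \cite{Pan12} constructed surjections $\kappa^*(\Mb_{0,2g+n})\to\kappa^*(M^c_{g,n})$ for all $n\ge 0$ and proved that they are isomorphisms for $n>0$. For $n=0$ he found a nonzero kernel in genus $5$ and asked for the kernel in general (Question 2 in Part I of \cite{Pan12}, and \cite[Q6]{Pan11}).

The closest earlier work is by Janda and Pixton \cite{JP}. Their Housing Theorem computes the rank of the $\lambda_g$-pairing of $\kappa$ classes against boundary classes. Their Rank Theorem says that pairing against all tautological classes raises this rank by the rank of the $\lambda_g\lambda_{g-1}$-pairing on $M_g$. Both proofs are combinatorial, and the authors point out that they have no geometric explanation of the second. Being numerical, these results bound $\ker\iota_g$ from above but produce no element of it. Janda and Pixton predict that $\kappa^*(M_g^c)$ injects into the Gorenstein quotient of the tautological ring $R^*(M_g^c)$.

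The polynomials $\PP_d$ used below are due to Pixton \cite[\S3.4]{Pix13}, who showed that they vanish on $M_{g,n}^c$ for $2d>2g-2+n$. We identify them in the extremal degree $2d=2g-2+n$. Kazarian and Norbury \cite{KN} conjectured an analogous $\kappa$ formula for $\lambda_g\lambda_{g-2}$ on $\Mb_g$, which is proved in \cite{ABDKS}. Relations among $\kappa$ classes in compact type have also been obtained from extended $r$-spin theory \cite{BRR}.

The sum over trees in our proof is an instance of Givental's formula \cite{Giv}. The idea of comparing such a formula with a degree bound comes from \cite{PPZ}, and degenerate limits of it are exploited in \cite{Jan} and \cite{CGG}. We verify directly what we need from this formalism. In particular we do not use the classification of semisimple field theories, and our results hold in the Chow ring.

\subsection{The Theorems}
Define rational numbers $\sigma_a$ and homogeneous polynomials $\PP_d\in\Lambda^d$ by
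$$\varphi(z):=\sum_{k\ge0}(-1)^k(2k-1)!!\,z^k=\exp\Big(-\sum_{a\ge1}\sigma_az^a\Big),$$
$$\PP=\sum_{d\ge 0}\PP_d:=\exp\Big(\sum_{a\ge1}\sigma_a\kappa_a\Big),$$
where $(-1)!!=1$. The first few are
$$\PP_1=\kappa_1,\qquad \PP_2=\tfrac12(\kappa_1^2-5\kappa_2),\qquad \PP_3=\tfrac16(\kappa_1^3-15\kappa_1\kappa_2+74\kappa_3).$$

\begin{theorem}\label{one}
For every $g\ge2$,
$$\boxed{\PP_{g-1}=(2^{2g-1}-1)\,\lambda_{g-1}\quad\text{in } A^{g-1}(M_g^c).}$$
\end{theorem}

The same proof evaluates the top Hurwitz-Hodge class of branched double covers; see (\ref{prym}).

\medskip\noindent\textbf{Notation:} We use four homogeneous ideals of $\Lambda$.
\begin{enumerate}
\item $\Rel_g$ consists of the polynomials that vanish in $A^*(M_g)$. Thus $R^*(M_g)=\Lambda/\Rel_g$.
\item $\FZ_g$ is generated by the Faber--Zagier relations. By \cite{PP}, $\FZ_g\subset\Rel_g$.
\item $\Gor_g$ consists of those $f$ with $\int_{\Mb_g}\lambda_g\lambda_{g-1}ff'=0$ for all $f'\in\Lambda$.
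\item $Z_g$ consists of those $f$ with $\lambda_{g-1}f=0$ in $A^*(M_g^c)$.
\end{enumerate}

\begin{theorem}\label{two}
Let $g\geq 2$.
\begin{enumerate}
\item[(a)] For $\alpha\in\kappa^*(M_g^c)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda_g\alpha$ has integral zero over every proper boundary stratum of compact type;
\item[(ii)] $\alpha$ pulls back to zero on $M^c_{h,1}\times M^c_{g-h,1}$ for all $0<h<g$;
\item[(iii)] $\alpha=\lambda_{g-1}f$ for some $f\in\Lambda$.
\end{enumerate}
\item[(b)] We have
$$\boxed{\ker\iota_g=\PP_{g-1}\cdot Z_g,\qquad\quad \Rel_g\subset Z_g\subset\Gor_g.}$$
In degree $g-1+e$, for $0\le e\le g-2$, the kernel has dimension
$$p(e,g-1-e)-\dim(\Lambda/Z_g)^e.$$
\end{enumerate}
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item[(1)] Suppose that $\Rel_g^e=\Gor_g^e$. Then $\ker\iota_g$ equals $\PP_{g-1}\cdot\Rel_g^e$ in degree $g-1+e$, and the prediction of Janda and Pixton holds in this degree.
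\item[(2)] For $g\le23$ their prediction holds in all degrees, and
$$\boxed{\kappa^*(M_g^c)=\kappa^*(\Mb_{0,2g})\big/\big(\PP_{g-1}\cdot\FZ_g\big).}$$
For $g=24,25$ both statements hold in every degree other than $g+11$.
\item[(3)] For every $g$ and every $e\le (g-1)/2$, multiplication by $\PP_{g-1}$ embeds $\Rel_g^e$ in $\ker\iota_g$. The map $\iota_g$ is an isomorphism if and only if $g\le4$.
\end{enumerate}
\end{corollary}

For example, $\ker\iota_5$ is spanned by $\PP_4\cdot(5\kappa_1^2-72\kappa_2)$. Faber's computation of $R^*(M_g)$ \cite{Fab} gives the following dimensions for $\ker\iota_g$ in degree $g-1+e$. All other dimensions are zero for these genera.
$$
\begin{array}{c|cccccc}
 & e=2&3&4&5&6&7\\ \hline
g=5&1&&&&&\\
6&&1&&&&\\
7&&1&2&&&\\
8&&1&2&2&&\\
9&&&2&3&3&\\
10&&&1&3&5&3
\end{array}
$$

\noindent\textbf{Important Remark:} Theorems \ref{one} and \ref{two} hold in every genus, but for $g\geq24$ they fall short of an explicit presentation: we do not determine where $Z_g$ lies between $\Rel_g$ and $\Gor_g$. We show in Section \ref{cons} that the prediction of Janda and Pixton is equivalent to $Z_g=\Gor_g$. Pixton \cite{Pix26} has recently proved that $\Gor_{25}/\Rel_{25}$ is one-dimensional, in degree $12$. In genus $25$, what is left of the problem is therefore whether $\lambda_{24}$ kills this one class.

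\subsection{Plan of the Paper}
\begin{itemize}
\item Sections \ref{ct} and \ref{trees} contain the preliminaries. The first collects the facts we quote about compact type curves and double covers. The second constructs our generating function.
\item Theorem \ref{one} is proved in Section \ref{thm1}.
\item Theorem \ref{two} is proved in Section \ref{thm2}. A geometric argument reduces it to a statement in genus $0$, which we then prove by manipulating power series. The Corollary is deduced at the end.
\end{itemize}

\section{Curves of Compact Type}\label{ct}

\subsection{The boundary}
The strata of $M_{g,n}^c$ are indexed by stable trees $\Gamma$ of genus $g$ with $n$ legs. A vertex $v$ has a genus $g_v$ and a valence $n_v$, which counts both legs and half-edges. We write
$$\xi_\Gamma:\prod_v M^c_{g_v,n_v}\longrightarrow M^c_{g,n}$$
for the gluing map, and $\Mb_\Gamma=\prod_v\Mb_{g_v,n_v}$. The cotangent line classes at the two halves of an edge are called $\psi'$ and $\psi''$.

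\subsection{Tautological Classes}
Let $\pi:M^c_{g,n+1}\to M^c_{g,n}$ be the forgetful map, which is proper. We set $\kappa_a=\pi_*\psi_{n+1}^{a+1}$ as in \cite{AC}, so that $\kappa_0=2g-2+n$. For every $a\geq0$, the pullback $\xi_\Gamma^*\kappa_a$ is the sum of the classes $\kappa_a$ of the vertices.

\medskip\noindent\textbf{Notation:} For $f(z)=\sum_{a\ge0}c_az^a\in\mathbb{R}[[z]]$, put
$$\kappa(f)=\sum_{a\geq 0} c_a\kappa_a,\qquad \nabla f=\frac{f(z)-f(0)}{z}.$$
If $V\in\mathbb{R}[[z]]$ has $V(0)>0$, put
$$\KK[V]=\exp\big(-\kappa(\log V)\big)\in A^*(M^c_{g,n})\otimes\mathbb{R}.$$
Then $\KK[VV']=\KK[V]\KK[V']$ and $\KK[\varphi]=\PP$. For a constant $c$ we have $\KK[c]=c^{-(2g-2+n)}$. We use real coefficients only in intermediate steps, which is harmless because $A^*\to A^*\otimes\mathbb{R}$ is injective.

\medskip
The comparison $\kappa_a=\pi^*\kappa_a+\psi_{n+1}^a$ gives $\KK[V]=\pi^*\KK[V]/V(\psi_{n+1})$. The standard pushforward rules for $\psi$ monomials \cite{AC} then give
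\begin{multline}\label{push}
\pi_*\Big(\KK[V]\,F(\psi_{n+1})\prod_{m=1}^nf_m(\psi_m)\Big)=\KK[V]\,\kappa\big(\nabla(F/V)\big)\prod_{m}f_m(\psi_m)\\
+\frac{F(0)}{V(0)}\,\KK[V]\sum_{m}(\nabla f_m)(\psi_m)\prod_{m'\ne m}f_{m'}(\psi_{m'}).
\end{multline}

\subsubsection*{Aside: the Hodge classes in compact type.}
Let $\lambda_j=c_j(\mathbb{E})$ be the Chern classes of the Hodge bundle. We need the following facts.
\begin{description}
\item[Splitting:] $\xi_\Gamma^*\mathbb{E}$ is the direct sum of the Hodge bundles of the vertices.
\item[Vanishing:] by van der Geer \cite{vdG},
\begin{equation}\label{vanish}
\lambda_g=0\quad\text{in }A^*(M^c_{g,n})\qquad(g>0).
\end{equation}
Hence $\lambda_{g-1}$ pulls back to $\lambda_h\otimes\lambda_{g-h-1}+\lambda_{h-1}\otimes\lambda_{g-h}=0$ on $M^c_{h,1}\times M^c_{g-h,1}$.
\item[Evaluation:] $\lambda_g$ vanishes on the complement of $M^c_{g,n}$ in $\Mb_{g,n}$. So $\int_{\Mb_{g,n}}\lambda_g\alpha$ is well defined for $\alpha\in A^*(M^c_{g,n})$, and similarly on each $\Mb_\Gamma$.
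\item[The $\lambda_g$ formula:] by \cite{FP00,FP03} there are constants $b_g>0$, with $b_0=1$, such that
$$\int_{\Mb_{g,n}}\lambda_g\prod\psi_m^{a_m}=\binom{2g-3+n}{a_1,\ldots,a_n}b_g .$$
The pushforwards of monomials $\prod\psi^{a_m+1}$ at additional markings are universal $\kappa$ polynomials, and they span $\Lambda$ \cite{AC}. Therefore
\begin{equation}\label{lg}
\int_{\Mb_{g,n}}\lambda_gf=b_g\int_{\Mb_{0,2g+n}}f\qquad(f\in\Lambda).
\end{equation}
\end{description}

\subsection{Double Covers}
For $k>0$, let $\overline{H}_{g,2k}$ be the moduli space of stable twisted curves $(C,p_1,\dots,p_{2k})$ with a square root
$$L^{\otimes2}\cong\mathcal{O}_C(-p_1-\cdots-p_{2k}),$$
as in \cite{Chi,JPPZ}. It compactifies the space of double covers branched at the markings. The forgetful map $q:\overline{H}_{g,2k}\to\Mb_{g,2k}$ has degree $2^{2g-1}$.

The square of a section of $L$ is a regular function on $C$ that vanishes at the markings, so $H^0(C,L)=0$. The spaces $H^1(C,L)^\vee$ thus form a vector bundle of rank $g-1+k$, namely the anti-invariant part of the Hodge bundle of the cover. Its Chern classes $\lambda_j^-$ are our Hurwitz-Hodge classes. The key property is
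\begin{equation}\label{rank}
\lambda_j^-=0\qquad\text{for } j>g-1+k.
\end{equation}

Let $B_m(x)$ be the Bernoulli polynomials. For $a=0,1$ put
$$\rho_a(z)=\exp\Big(-\sum_{m\text{ odd}}\frac{B_{m+1}(a/2)}{m(m+1)}z^m\Big).$$
The terms with $m\geq 2$ even would be zero. Since $B_{m+1}(1/2)=(2^{-m}-1)B_{m+1}(0)$, we have
\begin{equation}\label{dup}
\rho_a(z)\rho_a(-z)=1,\qquad \rho_0(z)\rho_1(z)=\rho_0(z/2).
\end{equation}

Give every leg of a stable tree the same parity $a\in\{0,1\}$, with $an$ even. Each edge then has a unique parity $w\in\{0,1\}$ such that the parities at every vertex have even sum. For $u>0$ define
\begin{multline*}
T^a_{g,n}(u)=\sum_\Gamma\frac{1}{|\Aut\,\Gamma|}\,\xi_{\Gamma*}\Big[\prod_{\text{vertices}}\KK[\rho_0(z/u)]\prod_{\text{legs}}\rho_a(\psi/u)\\
\cdot\prod_{\text{edges}}\frac{1-\rho_w(\psi'/u)\rho_w(\psi''/u)}{\psi'+\psi''}\Big].
\end{multline*}
Restricted to compact type, the formulas of Mumford \cite{Mum} and Chiodo \cite{Chi} read
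\begin{equation}\label{MC}
T^0_{g,n}(u)=\sum_j\lambda_j\,u^{-j},\qquad\quad 2^{2g-1}\,T^1_{g,2k}(u)=\sum_jq_*\lambda_j^-\,u^{-j}\quad(k>0).
\end{equation}
These are the cases $r=1,2$ of the graph sum in \cite[Corollary 4]{JPPZ}, with the part of codimension $j$ multiplied by $(-u)^{-j}$. Note that $T^1_{g,0}=T^0_{g,0}$.

\section{Sums over Trees}\label{trees}

\subsection{Our Set-up}
Let $\eps\in\mathbb{R}$ and $t>0$ be parameters, and write $\partial=\partial/\partial\eps$. On column vectors $A=(A^0,A^1)$ consider the matrix and the bilinear form
$$X=\begin{pmatrix}0&1\\2t&\eps\end{pmatrix},\qquad \langle A,B\rangle=2tA^0B^0+A^1B^1.$$
The matrix $X$ is self-adjoint for this form. Its eigenvalues are $x_\pm=\frac12(\eps\pm\sqrt{\eps^2+8t})$.

The function $W(x)=\eps x-\frac{x^2}{2}+2t\log x$ is strictly concave on $(0,\infty)$ and has its maximum at $x_+$. Laplace's method defines series $A_+^a(z)$ by
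$$S^a:=\int_0^\infty x^{a-1}e^{W(x)/\hbar}dx\ \sim\ \sqrt{2\pi\hbar}\;e^{W(x_+)/\hbar}\,A_+^a(-\hbar)\qquad(\hbar\to0^+).$$
The expansion is locally uniform in $(\eps,t)$. Its coefficients are polynomials in $t$, $x_+^{\pm1}$ and $(1+2t/x_+^2)^{-1/2}$, so they are real analytic. Also $A_+^0(0)>0$.

We take $A_+=(A_+^0,A_+^1)$ and define a second vector $A_-$ by
$$A_-^a(z)\big|_{\eps}=(-1)^aA_+^a(z)\big|_{-\eps}.$$
From now on $i,j,l$ denote signs. A series is $O(t^c)$ if each of its coefficients is.

\begin{lemma}\label{A}
The vectors $A_\pm$ have the following properties.
\begin{enumerate}
\item[(i)] $z\,\partial A_i=(x_i-X)A_i$.
\item[(ii)] At $\eps=0$, we have $A_\pm^0=(4t)^{-1/2}\rho_0(z/t)$ and $A_\pm^1=\pm2^{-1/2}\rho_1(z/t)$.
\item[(iii)] $\langle A_i(z),A_j(-z)\rangle=\delta_{ij}$.
\item[(iv)] $A_-(z)=r(z)B(z)$, where
$$r(z)=\rho_0(z/2t),\qquad B(z)=\big((2t)^{-1/2}A_+^1(-z),\ -(2t)^{1/2}A_+^0(-z)\big).$$
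\item[(v)] At $\eps=1$, as $t\to0$, we have $A_+^0=\varphi(z)+O(t)$ and $A_+^1=1+O(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\hbar\,\partial S^a=S^{a+1}$, and integration by parts gives $S^2=\eps S^1+2tS^0$. Since $S^a$ and its derivative both have locally uniform expansions, we may differentiate term by term. Using $\partial\big(W(x_+)\big)=x_+$ we obtain the equation for $A_+$. The equation for $A_-$ follows because $x_-(\eps)=-x_+(-\eps)$.

(ii) At $\eps=0$ and with $s=t/\hbar$, we have $S^a=\frac12(2\hbar)^{s+a/2}\,\Gamma(s+\frac a2)$ and $W(x_+)=t\log(2t)-t$. Now apply Stirling's expansion
$$\Gamma(s+\tfrac a2)\sim\sqrt{2\pi}\;s^{s+(a-1)/2}e^{-s}\rho_a(-1/s).$$

(iii) By (i) and self-adjointness, $N=\langle A_i(z),A_j(-z)\rangle$ satisfies $z\,\partial N=(x_i-x_j)N$. If $i\neq j$, the lowest order term in $z$ shows that $N=0$. If $i=j$, then $N$ is independent of $\eps$, and it equals $1$ by (ii) and (\ref{dup}).

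(iv) The determinant $c(z)=A_-^0A_+^1-A_-^1A_+^0$ satisfies $z\,\partial c=(x_++x_--\operatorname{tr}X)c=0$. By (ii) and (\ref{dup}) it equals $(2t)^{-1/2}r(z)$. By (iii), $A_-(z)$ is orthogonal to $A_+(-z)$, so it is a multiple of $\big(A_+^1(-z),-2tA_+^0(-z)\big)$. Substituting this in the determinant and using (iii) once more shows that the multiple is $c(z)$.

(v) For $\eps=1$ the coefficients of $A_+$ are analytic at $t=0$, where $x_+=1$. Their values there are those of the Laplace expansion with phase $x-x^2/2$. So $A_+^a(-\hbar)$ becomes the expansion of $(1+y)^{a-1}$ in powers of $y$, averaged term by term against a Gaussian of variance $\hbar$. This is $1$ for $a=1$, and $\sum_k(2k-1)!!\,\hbar^k$ for $a=0$.
\end{proof}

By (iii), the quotient
$$E_{ij}(z,w)=\frac{\delta_{ij}-\langle A_i(z),A_j(w)\rangle}{z+w}$$
is a power series. Our generating function is
\begin{equation}\label{G}
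G_{g,n}(\eps,t)=\sum_\Gamma\sum_{\text{signs}}\frac{1}{|\Aut\,\Gamma|}\,\xi_{\Gamma*}\Big[\prod_{\text{vertices}}\KK[A_i^0]\prod_{\text{legs}}A_i^1(\psi)\prod_{\text{edges}}E_{ij}(\psi',\psi'')\Big].
\end{equation}
The inner sum runs over all ways of assigning a sign to each vertex, and each factor uses the signs of the vertices it touches. The function $G_{g,n}$ is real analytic on the half plane $t>0$. It takes values in the finite dimensional space $R^*(M^c_{g,n})\otimes\mathbb{R}$.

\subsection{Adding a Marking}

\begin{prop}\label{ode}
For $2g-2+n>0$ we have $\partial G_{g,n}=\pi_*G_{g,n+1}$.
\end{prop}

\begin{proof}
A stable tree with $n+1$ legs is obtained from a stable tree $\Gamma$ with $n$ legs in one of three ways. The last leg is attached to a vertex of $\Gamma$, or to a new trivalent rational vertex on a leg, or to such a vertex on an edge. This correspondence is an equivalence of groupoids, so it respects the automorphism factors. We fix $\Gamma$ with its signs and show that the three kinds of terms add up to the Leibniz rule.

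Suppose first that the last leg is attached to a vertex of sign $i$. We apply (\ref{push}) with $V=A_i^0$ and $F=A_i^1$. By Lemma \ref{A}(i),
$$F/V=x_i-z\,\partial\log A_i^0.$$
The first term of (\ref{push}) therefore replaces $\KK[A_i^0]$ with $\partial\KK[A_i^0]$, which is the vertex term of the Leibniz rule. The second term applies $x_i\nabla$ to each leg and half-edge at the vertex in turn.

A new trivalent vertex of sign $l$, together with the last leg, contributes the scalar $A_l^1(0)/A_l^0(0)=x_l$. By Lemma \ref{A}(i) and (iii), the $A_l(0)$ form an orthonormal eigenbasis of $X$. Hence, for any vector $A$,
\begin{equation}\label{spec}
\sum_lx_l\,\langle A_l(0),A\rangle\,A_l(0)=XA.
\end{equation}

\emph{Legs.} By (\ref{spec}), the total new factor on a leg at a vertex of sign $i$ is
$$x_i\nabla A_i^1(z)+\sum_lx_lA_l^1(0)E_{li}(0,z)=\frac{x_iA_i^1(z)-(XA_i(z))^1}{z}=\partial A_i^1(z).$$

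\emph{Edges.} The total new factor on an edge with signs $i,j$ is
\begin{multline}\label{edge}
x_i\frac{E_{ij}(z,w)-E_{ij}(0,w)}{z}+x_j\frac{E_{ij}(z,w)-E_{ij}(z,0)}{w}\\+\sum_lx_lE_{il}(z,0)E_{lj}(0,w).
\end{multline}
Put $M=\langle XA_i(z),A_j(w)\rangle$. By (\ref{spec}), the last sum equals
$$\frac{x_iE_{ij}(0,w)}{z}+\frac{x_jE_{ij}(z,0)}{w}+\frac{M-x_i\delta_{ij}}{zw}.$$
So (\ref{edge}) equals
$$\Big(\frac{x_i}{z}+\frac{x_j}{w}\Big)E_{ij}(z,w)+\frac{M-x_i\delta_{ij}}{zw}.$$
On the other hand, Lemma \ref{A}(i) gives
$$\partial\langle A_i(z),A_j(w)\rangle=\Big(\frac{x_i}{z}+\frac{x_j}{w}\Big)\langle A_i(z),A_j(w)\rangle-\frac{z+w}{zw}M.$$
Dividing by $-(z+w)$ shows that (\ref{edge}) is $\partial E_{ij}$.
\end{proof}

\section{Theorem 1}\label{thm1}
We evaluate the part of codimension $g-1+k$ of $G_{g,2k}$ in two ways. The expansion at $\eps=0$ shows that it is constant. The limit $t\to0$ expresses it in $\kappa$ classes.

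\subsubsection*{The expansion at $\eps=0$}
Write $\delta_{ij}=\frac12(1+ij)$. At $\eps=0$, Lemma \ref{A}(ii) gives
$$E_{ij}(z,z')=\frac12\sum_{w=0,1}(ij)^w\,\frac{1-\rho_w(z/t)\rho_w(z'/t)}{z+z'}.$$
A vertex contributes $(4t)^{g_v-1+n_v/2}\,\KK[\rho_0(z/t)]$, and a leg at a vertex of sign $i$ contributes $i\,2^{-1/2}\rho_1(\psi/t)$.

Choose a parity $w$ for each edge and then sum over the sign of a vertex. The result is a factor $2$ if the number of legs and odd half-edges there is even, and $0$ otherwise. A tree has one more vertex than it has edges. So $G_{g,n}(0,t)=0$ for odd $n$, and
$$G_{g,2k}(0,t)=2\cdot(4t)^{g-1+k}\cdot2^{-k}\;T^1_{g,2k}(t).$$
By (\ref{MC}) this becomes
\begin{equation}\label{initial}
G_{g,2k}(0,t)=\begin{cases}
2^{2g-1}\sum_j\lambda_j\,t^{g-1-j}& k=0,\\[2pt]
2^{k}\sum_jq_*\lambda_j^-\,t^{g-1+k-j}&k>0.
\end{cases}
\end{equation}

By Proposition \ref{ode}, the Taylor series of $G_{g,2k}$ in $\eps$ is
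$$\sum_{m\ge0}\frac{\eps^{2m}}{(2m)!}\,(\pi_{2m})_*\,G_{g,2k+2m}(0,t),$$
where $\pi_{2m}$ forgets the last $2m$ markings. By (\ref{rank}) and (\ref{initial}), a term with $m>0$ has components only in codimension at most
$$(g-1+k+m)-2m<g-1+k.$$
Since $G_{g,2k}$ is analytic in $\eps\in\mathbb{R}$, we conclude that for all $\eps$ and $t$
\begin{equation}\label{top}
\big[G_{g,2k}(\eps,t)\big]_{g-1+k}=\begin{cases}2^{2g-1}\lambda_{g-1}&k=0,\\ 2^kq_*\lambda^-_{g-1+k}&k>0.\end{cases}
\end{equation}

\subsubsection*{The limit $t\to0$}
Now set $\eps=1$. The series $A_-$ has poles at $t=0$, and our first step is to collect them into Hodge classes. Let $\widetilde E_{--}$ and $\widetilde E_{-+}$ be defined like $E_{--}$ and $E_{-+}$, with $B$ in place of $A_-$. They are power series because $r(z)r(-z)=1$. By Lemma \ref{A}(iv),
\begin{gather*}
\KK[A_-^0]=\KK[r]\,\KK[B^0],\qquad A_-^1=rB^1,\qquad E_{-+}=r(z)\widetilde E_{-+},\\
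E_{--}=\frac{1-r(z)r(w)}{z+w}+r(z)r(w)\widetilde E_{--}.
\end{gather*}

Expand (\ref{G}) according to the two summands of $E_{--}$, and contract all the edges that carry the first summand. Fix the resulting signed tree and one of its negative vertices. The trees that contract to this vertex carry $\KK[r]$ on each vertex, $r(\psi)$ on each leg, and the first summand on each edge. The classes $\KK[B^0]$ on their vertices multiply to the pullback of a single $\KK[B^0]$. The sum over these trees is therefore $\KK[B^0]\,T^0_{g_v,n_v}(2t)$.

Consequently, $G_{g,2k}(1,t)$ is a sum over signed stable trees with the following factors. We estimate them using Lemma \ref{A}(v).

\begin{description}
\item[Positive vertices:] the factor is $\KK[A_+^0]=\PP+O(t)$.
\item[Negative vertices:] by (\ref{MC}), the factor is
$$(2t)^{g_v-1+n_v/2}\;\KK[A_+^1(-z)]\;\sum_j\lambda_j(2t)^{-j},$$
where $\KK[A_+^1(-z)]=1+O(t)$. If $g_v=0$, then $n_v\geq3$ and the factor is $O(t^{1/2})$. If $g_v>0$, then $\lambda_{g_v}=0$ by (\ref{vanish}), and the factor is
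$$(2t)^{n_v/2}\big(\lambda_{g_v-1}+O(t)\big).$$
\item[Legs:] the factor is $A_+^1=1+O(t)$ at a positive vertex, and $B^1=O(t^{1/2})$ at a negative one.
\item[Edges:] we have
\begin{align*}
\langle A_+(z),A_+(w)\rangle&=1+O(t),\\
\langle B(z),B(w)\rangle&=\langle A_+(-z),A_+(-w)\rangle=1+O(t),\\
\langle B(z),A_+(w)\rangle&=(2t)^{1/2}\big(A_+^1(-z)A_+^0(w)-A_+^0(-z)A_+^1(w)\big).
\end{align*}
So $E_{++}$, $\widetilde E_{--}$ and $\widetilde E_{-+}$ are all $O(t^{1/2})$.
\end{description}

Every factor is bounded and every edge factor tends to zero. Only the two trees with a single vertex can survive, and the negative one survives only when it has no legs. Thus
\begin{equation}\label{limit}
\lim_{t\to0}G_{g,2k}(1,t)=\begin{cases}\PP+\lambda_{g-1}&k=0,\\ \PP&k>0.\end{cases}
\end{equation}
Comparing (\ref{top}) and (\ref{limit}) for $k=0$ gives $\PP_{g-1}+\lambda_{g-1}=2^{2g-1}\lambda_{g-1}$. This proves Theorem \ref{one}. \qed

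\medskip\noindent\textbf{Remark:} For $k>0$ the same comparison gives
\begin{equation}\label{prym}
\boxed{q_*\lambda^-_{g-1+k}=2^{-k}\,\PP_{g-1+k}\quad\text{in }A^*(M^c_{g,2k}).}
\end{equation}
For $g=2$, Theorem \ref{one} is the relation $\kappa_1=7\lambda_1$. For $g=3$ it says $\PP_2=31\lambda_2$, and both sides pair with $\lambda_3\kappa_1$ to give $31/120960$.

\section{Theorem 2}\label{thm2}

\subsection{Geometry}\label{geom}
Write $U_g=\kappa^*(\Mb_{0,2g})$. For a partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $2g-2$ and $f\in\Lambda$, set
$$f(\mu)=\int_{\Mb_{0,\mu_1+2}\times\cdots\times\Mb_{0,\mu_\ell+2}}f,$$
where each $\kappa_a$ is replaced by the sum of the classes $\kappa_a$ of the factors. Only the part of $f$ of degree $2g-2-\ell$ contributes.

The numbers $f(\mu)$ are exactly the integrals of $f$ over the closed strata of $\Mb_{0,2g}$; every $\mu$ occurs, for instance on a chain. These strata span the Chow ring, and the intersection pairing is perfect \cite{Kee}. So $f$ vanishes in $U_g$ if and only if $f(\mu)=0$ for all $\mu$. Define
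$$I_g=\{f\in U_g\ :\ f(\mu)=0\text{ whenever $\mu$ has an odd part}\}.$$
The following statement is proved in Section \ref{comb}.

\begin{prop}\label{principal}
$I_g$ is the ideal of $U_g$ generated by $\PP_{g-1}$. In degree $g-1+e$, for $0\le e\le g-2$, it has dimension $p(e,g-1-e)$.
\end{prop}

Let $\Gamma$ be a stable tree of genus $g$ with no legs. The numbers $2g_v-2+n_v$ form a partition $\mu_\Gamma$ of $2g-2$. By (\ref{lg}),
\begin{equation}\label{strata}
\int_{\Mb_\Gamma}\lambda_g\,f=\Big(\prod_vb_{g_v}\Big)f(\mu_\Gamma).
\end{equation}

Every partition $\mu$ of $2g-2$ with an odd part equals $\mu_\Gamma$ for some tree $\Gamma$ with at least one edge. This is \cite[Lemma 2]{JP}, and we recall the construction. The number of odd parts is $2m$ for some $m\geq1$. Take a tree with $m+1$ leaves and $m-1$ trivalent vertices, and insert a bivalent vertex for each even part. Match the parts with the vertices so that $\mu_v\equiv n_v \pmod 2$. Finally set $g_v=(\mu_v+2-n_v)/2$, which is a nonnegative integer.

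\medskip\noindent\textsc{Proof of Theorem \ref{two}(a):} We saw after (\ref{vanish}) that (iii) implies (ii). The gluing map of a proper stratum factors through that of a boundary divisor, so (ii) implies (i).

Assume (i), and let $\tilde\alpha\in U_g$ be any lift of $\alpha$. By (\ref{strata}) and the construction above, $\tilde\alpha\in I_g$. By Proposition \ref{principal}, $\tilde\alpha=\PP_{g-1}f$ for some $f\in\Lambda$. Theorem \ref{one} then gives $\alpha=(2^{2g-1}-1)\lambda_{g-1}f$. \qed

\medskip\noindent\textsc{Proof of Theorem \ref{two}(b):} Taking $\alpha=0$ in the previous argument shows that $\ker\iota_g\subset I_g=\PP_{g-1}U_g$. By Theorem \ref{one}, $\PP_{g-1}f$ lies in the kernel exactly when $f\in Z_g$. So there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow(\ker\iota_g)^{g-1+e}\longrightarrow I_g^{g-1+e}\longrightarrow(\Lambda/Z_g)^e\longrightarrow0,
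\end{equation}
which gives the dimension formula.

Let $f\in\Rel_g$. By excision, the class of $f$ on $M_g^c$ is a sum of pushforwards from the spaces $M^c_{h,1}\times M^c_{g-h,1}$. Since $\lambda_{g-1}$ pulls back to zero on each of them, the projection formula gives $f\in Z_g$.

Finally, let $f\in Z_g$ and $f'\in\Lambda$. Then $\lambda_{g-1}ff'=0$ on $M_g^c$, so its integral against $\lambda_g$ is zero. Hence $f\in\Gor_g$. \qed

\subsection{Combinatorics}\label{comb}
It remains to prove Proposition \ref{principal}. We identify the graded dual of $\Lambda$ with $\QQ[s_1,s_2,\ldots]$ by evaluating a functional on $\exp(\sum s_a\kappa_a)$. Multiplication by $\kappa_a$ is then adjoint to $\partial/\partial s_a$. Put
$$y_k(s)=\frac1{k!}\int_{\Mb_{0,k+2}}\exp\Big(\sum_as_a\kappa_a\Big).$$
The functional $f\mapsto f(\mu)$ corresponds to $\prod_m\mu_m!\,y_{\mu_m}(s)$.

We have $y_1(s)=1$. For $k\geq2$, $y_k(s)$ is $s_{k-1}/k!$ plus a polynomial in $s_1,\dots,s_{k-2}$. Hence $y_2(s),y_3(s),\ldots$ are algebraically independent.

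Let $\mathcal{Y}=\QQ[y_1,y_2,\ldots]$ be a polynomial ring in which $y_k$ has weight $k$, and let $\mathcal{Y}_N$ be its part of weight $N$. The substitution $y_k=y_k(s)$ is injective on each $\mathcal{Y}_N$. The description of $U_g$ in Section \ref{geom} thus gives
$$U_g=(\mathcal{Y}_{2g-2})^\vee,$$
where the part of degree $d$ is dual to the monomials with $2g-2-d$ factors. Let $\mathcal{Y}^{\rm ev}=\QQ[y_2,y_4,\ldots]$ be the quotient of $\mathcal{Y}$ by the variables of odd index. Then
$$I_g=(\mathcal{Y}^{\rm ev}_{2g-2})^\vee.$$
In degree $g-1+e$, its dimension is the number of partitions of $g-1$ with exactly $g-1-e$ parts. This number is $p(e,g-1-e)$, as claimed.

We regard elements of $\mathcal{Y}$ as functions of the series $Y(x)=\sum_{k\ge1}y_kx^k$. The rest of Proposition \ref{principal} follows from two lemmas.

\begin{lemma}\label{c1}
Define derivations $D_a$ of $\mathcal{Y}$, for $a\geq1$, by
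\begin{equation}\label{flow}
\sum_k(D_ay_k)\,x^k=Y'(x)\int_0^x\frac{\big(Y(x)-Y(u)\big)^a}{a!}\,du.
\end{equation}
They commute and preserve weights, and multiplication by $\kappa_a$ on $U_g$ is adjoint to $D_a$. The element $\PP_{g-1}\in U_g$ is the functional of evaluation at $Y=x^2/2$.
\end{lemma}

\begin{lemma}\label{c2}
The $D_a$ descend to $\mathcal{Y}^{\rm ev}$. Suppose that $F\in\mathcal{Y}^{\rm ev}_{2g-2}$ and that $D_{a_1}\cdots D_{a_m}F$ vanishes at $Y=x^2/2$ for all $m\geq0$ and all $a_1,\dots,a_m$. Then $F=0$.
\end{lemma}

Indeed, Lemma \ref{c1} and the first assertion of Lemma \ref{c2} show that $I_g$ is an ideal containing $\PP_{g-1}$. The second assertion says that no nonzero functional on $I_g$ vanishes on $\PP_{g-1}U_g$. Hence $I_g=\PP_{g-1}U_g$.

\medskip\noindent\textsc{Proof of Lemma \ref{c1}:} We use the inversion theorem of Kaufmann, Manin and Zagier \cite{KMZ}. It states that $Y(x)=\sum y_k(s)x^k$ is the compositional inverse of
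$$H(y)=\sum_{k\ge0}h_k\frac{y^{k+1}}{(k+1)!},\qquad\text{where}\quad\sum_{k\geq 0} h_kz^k=\exp\Big(-\sum_as_az^a\Big).$$
Since $\partial h_k/\partial s_a=-h_{k-a}$, the series $-\partial H/\partial s_a$ is the $a$-fold integral of $H$:
$$\frac{\partial H}{\partial s_a}(y)=-\int_0^y\frac{(y-\eta)^a}{a!}H'(\eta)\,d\eta.$$
Differentiate $H(Y(x))=x$ with respect to $s_a$ and substitute $\eta=Y(u)$. This shows that $\partial Y/\partial s_a$ is the right hand side of (\ref{flow}).

The coefficient of $x^k$ in (\ref{flow}) has weight $k$, so $D_a$ preserves weights. On each $\mathcal{Y}_N$, the injective substitution $y_k=y_k(s)$ carries $D_a$ to $\partial/\partial s_a$. This proves the commutativity and the adjointness.

At $s=\sigma$ we have $h_k=(-1)^k(2k-1)!!$. Then $H=\sqrt{1+2y}-1$, and so $Y=x+x^2/2$. The total class $\PP\in U_g$ is therefore evaluation at $y_1=1$, $y_2=\frac12$, $y_3=y_4=\cdots=0$. Its part of degree $g-1$ sees only monomials with $g-1$ factors. The only such monomial of weight $2g-2$ in $y_1$ and $y_2$ is $y_2^{g-1}$. So $\PP_{g-1}$ is evaluation at $Y=x^2/2$. \qed

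\medskip\noindent\textsc{Proof of Lemma \ref{c2}:} If $Y$ is even, then both $Y'$ and the integral in (\ref{flow}) are odd, so their product is even. Hence the $D_a$ descend to $\mathcal{Y}^{\rm ev}$. The product is also divisible by $x^{2a+2}$, so $D_ay_2=0$ in $\mathcal{Y}^{\rm ev}$. The $D_a$ therefore descend further to
$$\mathcal{Y}^{\rm ev}/(y_2-\tfrac12)=\QQ[y_4,y_6,\ldots],$$
and $\mathcal{Y}^{\rm ev}_{2g-2}$ injects into this ring.

Give $y_{2k+2}$ degree $k$. Each monomial of $D_ay_{2k+2}$ in $\mathcal{Y}^{\rm ev}$ has weight $2k+2$ and $a+1$ factors, so $D_a$ lowers the degree by $a$. Since the $D_a$ are commuting derivations, the map
$$\Phi:\QQ[y_4,y_6,\ldots]\to\QQ[s_1,s_2,\ldots],\qquad \Phi(F)=\Big(\exp\big({\textstyle\sum_a} s_aD_a\big)F\Big)\Big|_{Y=x^2/2},$$
is a graded ring homomorphism.

At $Y=x^2/2$, the right hand side of (\ref{flow}) equals
$$\frac{x}{2^aa!}\int_0^x(x^2-u^2)^a\,du=\frac{x^{2a+2}}{(2a+1)!!}.$$
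So $\Phi(y_{2a+2})$ is $s_a/(2a+1)!!$ plus a polynomial in $s_1,\dots,s_{a-1}$, and $\Phi$ is an isomorphism. The hypothesis of the lemma says that $\Phi(F)=0$. Hence $F=0$. \qed

\medskip
The proofs of Proposition \ref{principal} and Theorem \ref{two} are now complete.

\subsection{Consequences}\label{cons}
We first recover the two theorems of \cite{JP}. Let $d=g-1+e$ with $0\le e\le g-2$.

By Theorem \ref{two}(a), the $\lambda_g$-pairing of $\kappa^d(M_g^c)$ against boundary strata has kernel $\lambda_{g-1}\Lambda^e$. The pairing against all classes supported on the boundary has the same kernel. Since $\ker\iota_g\subset I_g$, the common rank is
$$\dim(U_g/I_g)^d=p(d,2g-2-d)-p(e,g-1-e).$$
This is the Housing Theorem.

The ring $R^*(M_g^c)$ is spanned by $\kappa$ classes and classes supported on the boundary. So the pairing of $\kappa^d(M_g^c)$ against all of $R^*(M_g^c)$ has kernel $\lambda_{g-1}\Gor_g^e$, and its rank is larger by $\dim(\Lambda/\Gor_g)^e$. This is the Rank Theorem. It holds because the $\lambda_g$-pairing on multiples of $\lambda_{g-1}$ \emph{is} the $\lambda_g\lambda_{g-1}$-pairing.

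It follows that the kernel of the map from $\kappa^d(M_g^c)$ to the Gorenstein quotient of $R^*(M_g^c)$ is isomorphic to
\begin{equation}\label{delta}
(\Gor_g/Z_g)^e.
\end{equation}
In degrees below $g-1$ this map is injective, by Theorem \ref{two}(a).

\medskip\noindent\textsc{Proof of the Corollary:} Part (1) follows from Theorem \ref{two}(b) and (\ref{delta}).

For part (2) we quote the computer calculations of Faber, as reported in \cite[\S1.1]{JP} and \cite[\S1 and \S2.2]{Pix26}. They show that $\FZ_g=\Gor_g$ for $g\le23$, and that for $g=24,25$ the two ideals differ only in degree $12$. Now apply (1).

For part (3), let $e\leq(g-1)/2$. Then $p(e,g-1-e)=\dim\Lambda^e$, so the surjection $\PP_{g-1}:\Lambda^e\to I_g^{g-1+e}$ is bijective. This gives the embedding.

By Ionel \cite{Ion}, $R^*(M_g)$ is generated by $\kappa_1,\dots,\kappa_{\lfloor g/3\rfloor}$. So $\Rel_g^e\neq0$ for $e=\lfloor g/3\rfloor+1$. This value of $e$ is at most $(g-1)/2$ when $g=5$ or $g\geq7$, and then $\ker\iota_g\ne0$. For $g=6$, we have $\dim R^3(M_6)=1$ by \cite{Fab}, while $p(3,2)=2$. So $\ker\iota_6\neq0$ by (\ref{seq}).

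For $g\le4$ and $0\le e\le g-2$, the ring $R^*(M_g)=\Lambda/Z_g$ has dimension $1$ in degree $e$ \cite{Fab}, and $p(e,g-1-e)=1$. So the kernel is zero by (\ref{seq}). \qed

\end{document}
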